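# Approximate Support Recovery under Differential Privacy: An All-or-Nothing Boundary and Optimal False Discovery Rate Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(\epsilon,\delta)$-differentially private variable selection when some errors are allowed, in Gaussian regression with independent design and in the normal means model. Let $m_*=\min\{n\epsilon^2,s\}$. We prove that the minimax Hamming risk has a sharp boundary at the signal strength
$$n^{-1/2}\Big\{\sqrt{2\log(d/m_*)}+\sqrt{2\log(s/m_*)}\Big\}.$$
Below it, no private selector improves asymptotically on the empty set. Above it, a polynomial-time private selector attains the non-private minimax risk up to a constant. When $n\epsilon^2=d^{o(1)}$, finding one percent of the support therefore needs the same signal as finding all of it, including the leading constant. We then allow an arbitrary distribution of effect sizes. Up to logarithmic factors in the count and constant factors in the level, we determine how many discoveries a private procedure can make under false discovery rate control. The answer is governed by an electrical resistance computed from the density of the $z$-scores. The same algorithm attains it, and needs no knowledge of the sparsity or the effect sizes when the effects are weak. All results assume that $n\epsilon^2$ exceeds a fixed power of $\log d$, the range in which privacy is free for exact recovery.

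## 1 Introduction

Large studies seldom identify every relevant variable. Their usual product is a list that contains most of the signals and few false ones. Without privacy this is much easier than exact recovery, and the two tasks have different sharp thresholds (Genovese et al., 2012; Butucea et al., 2018).

Under differential privacy (Dwork et al., 2006), two extremes are understood. If the support is well separated, it is a stable function of the data and can be released almost for free. Gu and Cai (2026) show that, for moderate $\delta$, privacy then adds only about $\log(\epsilon/\delta)/(n\epsilon)$ to the required signal strength. If the effects have no gap, selecting $s$ of them costs about $\sqrt s/(n\epsilon)$ (Steinke and Ullman, 2017).

Most selection problems lie between these extremes. Gu and Cai (2026) propose false discovery rate (FDR) control as a less demanding target and leave its theory open. This paper determines what that relaxation gains. The gain is limited by $n\epsilon^2$, which is, up to logarithms, the number of borderline decisions that a private procedure can make.

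### 1.1 Private approximate support recovery

We observe independent records $Z_i=(X_i,Y_i)$, $i\le n$, with
$$Y_i=X_i\theta+\sigma\xi_i,$$
where $\theta\in\mathbb R^d$ and $\xi_i$ is standard Gaussian and independent of $X_i$. Put $\ell=\log d$. We treat two models together.

- **(M) Normal means.** $X_i=I_d$, $Y_i\in\mathbb R^d$, $\sigma=1$ and $\|\theta\|_\infty\le1$.
- **(R) Regression.** $X_i$ is a row of independent $N(0,1)$ entries and $Y_i\in\mathbb R$. The response is standardized, so that $\sigma>0$ and $\operatorname{Var}(Y_i)=\sigma^2+\|\theta\|_2^2\le1+\ell^{-2}$.

**Definition 1.** A selector $\widehat S$ is $(\epsilon,\delta)$-DP if $\mathbb P\{\widehat S(\mathbf Z)\in E\}\le e^\epsilon\,\mathbb P\{\widehat S(\mathbf Z')\in E\}+\delta$ for all events $E$ and all datasets $\mathbf Z,\mathbf Z'$ that differ in one record.

Let $S=\operatorname{supp}(\theta)$. We measure error by the Hamming loss $|\widehat S\triangle S|$ and by
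$$\mathrm{FDR}=\mathbb E\frac{|\widehat S\setminus S|}{|\widehat S|\vee1},\qquad \mathrm{FNR}=\mathbb E\frac{|S\setminus\widehat S|}{|S|\vee1}.$$
Let $\mathcal P(s,b)$ consist of the distributions in the model with $|S|\le s$ and $\min_{j\in S}|\theta_j|\ge b/\sqrt n$. Define
$$\mathcal H(s,b)=\inf_{\widehat S\text{ is }(\epsilon,\delta)\text{-DP}}\ \sup_{\mathcal P(s,b)}\mathbb E|\widehat S\triangle S|,$$
and let $\mathcal H_0(s,b)$ be the same quantity without the privacy constraint. The empty set has risk at most $s$.

**Assumption 1** (in force throughout). For a fixed $A>0$,
$$0<\epsilon\le1,\qquad n\le d^A,\qquad e^{-\ell^2}\le\delta\le1/n,\qquad m:=n\epsilon^2\ge\ell^{30}.$$

We have not optimized any power of $\ell$. Under Assumption 1, the privacy term of Gu and Cai (2026) is of smaller order than $\sqrt{\log d/n}$.

### 1.2 Main contributions

**(a) A sharp all-or-nothing boundary.** With $m_*=\min\{m,s\}$, put
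$$b^*=\sqrt{2\log(d/m_*)}+\sqrt{2\log(s/m_*)}.\tag{1}$$
Theorem 3 shows that $\mathcal H=(1-o(1))s$ below $b^*$, while $\mathcal H\asymp\mathcal H_0=o(s)$ above it. The same boundary separates $\mathrm{FDR}+\mathrm{FNR}\to1$ from $\mathrm{FDR}+\mathrm{FNR}\to0$.

| Privacy regime | Boundary $b^*$ | Meaning |
|---|---|---|
| $m\ge s$ | $\sqrt{2\log(d/s)}$ | privacy is free |
| $m<s$ | $\sqrt{2\log(d/m)}+\sqrt{2\log(s/m)}$ | the non-private risk must fall below $m$ |
| $m=d^{o(1)}$ | $\sim\sqrt{2\log d}+\sqrt{2\log s}$ | partial recovery is as hard as exact recovery |

**(b) Optimal power for every distribution of effects.** Theorem 4 gives matching upper and lower bounds, up to logarithms, on the number of private discoveries under FDR control. One formula covers the gapped case, the gapless case and all intermediate cases.

**(c) An efficient adaptive procedure.** Ramp selection spends privacy only on borderline coordinates. It is private on all datasets and controls the FDR at every parameter value. It reaches the boundary (1) without knowing $s$ or $b$.

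**(d) A lower bound for gapped problems.** The score attack needs a smooth prior, which a beta-min condition excludes. We obtain the required smoothness from the sampling noise itself. The result is a resistance inequality (Theorem 2), which also holds for correlated designs and when only the responses are protected.

### 1.3 Related work

Non-private phase diagrams for the Hamming loss are due to Genovese et al. (2012), Ji and Jin (2012), Butucea et al. (2018) and Ndaoud and Tsybakov (2020). Abraham et al. (2024) give the sharp boundary for FDR plus FNR. We borrow the term "all-or-nothing" from Reeves et al. (2019), who describe a different, non-private transition.

Private exact recovery through stability goes back to Thakurta and Smith (2013). Gu and Cai (2026) give the $\delta$-dependent rates, and Zhu and Wang (2022) exploit gaps in top-$k$ selection.

Private FDR control began with Dwork, Su and Zhang (2021) and was developed by Xia and Cai (2023), Cai, Li, Xia and Zhang (2026) and Cai, Fan and Gao (2026). The standard device is peeling. To select $s$ variables it adds noise of order $\sqrt{s/m}$ to each $z$-score, which overwhelms signals near $b^*$ when $s\gg m$. To our knowledge, no matching lower bound on the power of private FDR control was available.

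Our algorithm uses the test-then-release idea of Dwork and Lei (2009) and the smooth sensitivity of Nissim et al. (2007). Charging only for borderline queries also appears in Bun, Steinke and Ullman (2017) and Cohen and Lyu (2023). Lemma 2 below is the usual tracing bound (Dwork et al., 2015; Steinke and Ullman, 2017; Cai, Wang and Zhang, 2023); the new step is the way it is localized. The benchmark in Theorem 4 has the form of Muckenhoupt's (1972) condition for weighted Hardy inequalities.

### Organization

Section 2 constructs the selector. Section 3 gives the lower bound and the two optimality theorems. Section 4 discusses their scope. The appendix contains all proofs.

### Notations

Write $\varphi_v$ for the $N(0,v)$ density, $\varphi=\varphi_1$, and $\bar\Phi$ for the standard normal tail. Put $\tau=1/\ell$. The vector $c_T$ agrees with $c$ on $T$ and is zero elsewhere. The letter $C$ denotes absolute constants. All statements are for sufficiently large $d$.

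A quantity is *negligible*, written $\mathsf{neg}$, if it is uniformly $O(d^{-K})$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2 Ramp selection: construction, privacy and error control

### 2.1 Ramps and ambiguity scores

Let $Q$ clip its argument to $[-\ell^2,\ell^2]$, and define
$$z_j=\Big|n^{-1/2}\sum_{i=1}^nQ\big((X_i^\top Y_i)_j\big)\Big|.$$
Replacing one record changes each $z_j$ by at most $\Delta=2\ell^2/\sqrt n$.

Divide $[0,\infty)$ into cells $I_k=[k\tau,(k+1)\tau]$.

**Definition 2 (Ramp).** Let $w_k\ge0$ be finitely many weights with sum one. The associated *ramp* $\psi$ is the continuous function with $\psi(0)=0$ that rises linearly by $w_k$ on $I_k$. Let $t_\psi^-$ be the last point where $\psi=0$, and $t_\psi^+$ the first point where $\psi=1$.

A coordinate on a flat part of $\psi$ adds nothing to the local sensitivity of $(\psi(z_j))_j$. We measure that sensitivity, and the number of coordinates above the ramp, by
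$$e_\psi(x)=\sum_kw_k^2\,e^{-\ell^3\operatorname{dist}(x,I_k)},\qquad H_\psi=1+\sum_je_\psi(z_j),$$
$$N_\psi=\sum_j\min\big\{1,e^{\ell^3(z_j-t_\psi^+-\tau)}\big\}.$$
Note that $e_\psi\le1$. Replacing one record changes $\log H_\psi$ and $\log N_\psi$ by at most $\ell^3\Delta$.

### 2.2 The selector and its guarantees

If too many coordinates are borderline, the algorithm examines only a random fraction of all coordinates. It chooses the ramp with the largest estimated yield.

> **Algorithm 1: Ramp selection**
>
> **Input:** the data; a public family $\mathcal F$ of at most $\ell^4$ ramps; a level $q\in[1/\ell,1/8]$, or $q=\infty$.
>
> 1. For every $\psi\in\mathcal F$, add independent Laplace noise of scale $\ell^{-4}$ to $\log H_\psi$ and $\log N_\psi$. Exponentiate to obtain $\widehat H_\psi$ and $\widehat N_\psi$.
> 2. Put $m_0=m/\ell^{12}$, $\rho_\psi=\min\{1,m_0/\widehat H_\psi\}$ and $V_\psi=24d\,\bar\Phi(t_\psi^-)+\ell^2$. Call $\psi$ *feasible* if $q\widehat N_\psi\ge4V_\psi$.
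> 3. If no ramp is feasible, set $\widehat D=0$ and return $\emptyset$. Otherwise choose a feasible $\psi$ maximizing $\rho_\psi\widehat N_\psi$, and call the maximum $\widehat D$.
> 4. Include each coordinate in a set $J$ independently with probability $\rho_\psi$.
> 5. Return $\widehat S=\{j\in J:\psi(z_j)+G_j/\ell>1/2\}$, where the $G_j$ are independent $N(0,1)$.

The default family $\mathcal F_0$ consists of the single-cell ramps inside $[0,3\ell]$. With it, the running time is $O(nd+d\ell^2)$.

**Theorem 1 (Privacy).** Algorithm 1 is $(\epsilon,\delta)$-DP on all datasets.

**Proposition 1 (Error control and yield).** Let $q\in[1/\ell,1/8]$. For every distribution in (M) or (R), Algorithm 1 has $\mathrm{FDR}\le q$. Moreover, w.o.p., if $\widehat D\ge\ell^5$ then
$$|\widehat S|\ge(1-3/\ell)\widehat D\qquad\text{and}\qquad|\widehat S\setminus S|\le q\widehat D.$$

Neither statement requires sparsity or a beta-min condition.

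## 3 The cost of privacy for approximate support recovery

### 3.1 A resistance inequality

Let $\sigma=1$ and $\theta_j=\mu_j/\sqrt n$, with the $\mu_j$ independent. Each $\mu_j$ is zero with probability $1-\pi$ and is otherwise drawn from a law $G$ on $(0,W]$. Assume $\pi\le1/100$. We call this the *two-groups prior*. Define
$$f_1=G*\varphi,\qquad f=(1-\pi)\varphi+\pi f_1,\qquad L=\pi f_1/\varphi,$$
$$\mathsf T(t)=\pi d\int_t^\infty f_1,\qquad \mathsf R(u,v)=\int_u^v\frac{\mathrm dz}{1+d\,f(z)}.$$
Thus $\mathsf T(t)$ is the expected number of signals whose ideal $z$-score exceeds $t$. The function $L$ is increasing. The quantity $\mathsf R(u,v)$ is the resistance of a wire whose conductivity is the expected density of $z$-scores. It is large where few coordinates fall.

Stack the $X_i$ into a matrix $\mathbf X$ with columns $x_j$, and put $\gamma=\ell^{-2}$.

**Definition 3.** For $\Lambda\ge1$, a design is *$(k,\Lambda)$-regular* if $\big|\|x_j\|^2/n-1\big|\le\gamma$ for all $j$, and $\|\mathbf Xc\|^2\le\Lambda n\|c\|^2$ for all $k$-sparse $c$.

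The design of (M) is $(d,1)$-regular. The design of (R) is $(k,4)$-regular w.o.p. when $n\ge k\ell^2$.

Fix a regular design. Split the stacked noise as $\xi=\sqrt{1-\gamma}\,\xi'+\sqrt\gamma\,\xi''$, with $\xi'$ and $\xi''$ independent standard Gaussian. Put
$$\zeta_j=\mu_j+\sqrt{n(1-\gamma)}\,\frac{\langle x_j,\xi'\rangle}{\|x_j\|^2}.$$
The *profile* of a selector is $p=d^{-1}\sum_jp_j$, where $p_j(z)=\mathbb P(j\in\widehat S\mid\zeta_j=z)$. Write $\mathrm{TP}=\mathbb E|\widehat S\cap S|$ and $\mathrm{FP}=\mathbb E|\widehat S\setminus S|$, averaged over the prior.

**Theorem 2 (Resistance inequality).** Let the design be fixed and $(k,\Lambda)$-regular. Suppose that $|\widehat S|\le k$ always, and that $\widehat S$ is $(\epsilon,\delta)$-DP for changes of one response $Y_i$. Then, for all $t\ge u+1$,
$$p(t)\le2p(u)+6\Lambda\ell^2\,m\,\mathsf R(u,t)+6\delta\ell\sqrt n\,(t-u).\tag{2}$$
Consequently, for every $t\in[2,\ell^{2/3}]$,
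$$\begin{aligned}\mathrm{TP}\le{}&\{8L(t)+48\pi\}\,\mathrm{FP}+12\Lambda\ell^2\,\pi d\int_t^\infty\min\{1,m\mathsf R(0,z)\}f_1(z)\,\mathrm dz\\&+12\delta\ell\sqrt n\,\pi d\,(W+1)+1.\end{aligned}\tag{3}$$

A useful selector must raise its selection probability somewhere between the nulls and the signals. Inequality (2) says that a private selector can do so only across an interval of resistance at least about $1/m$.

### 3.2 Minimax Hamming risk and the all-or-nothing transition

For $b>\sqrt{2\log(d/s)}$, define
$$t_b=\frac b2+\frac{\log(d/s)}b,\qquad\Psi=d\,\bar\Phi(t_b)+s\,\bar\Phi(b-t_b).$$

**Theorem 3.** Consider model (M), or model (R) with $n\ge s\ell^4$. Suppose that $\ell^{30}\le s=o(d)$, that $\log(d/m_*)/\log\ell\to\infty$, and that $b=O(\sqrt\ell)$. Fix $\eta\in(0,1)$, and let $b^*$ be given by (1).

**(a)** If $b\le(1-\eta)b^*$, then $\mathcal H(s,b)=(1-o(1))s$. Moreover, every $(\epsilon,\delta)$-DP selector satisfies
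$$\sup_{\mathcal P(s,b)}(\mathrm{FDR}+\mathrm{FNR})\ge1-o(1).$$

**(b)** If $b\ge(1+\eta)b^*$, then $\Psi=o(s)$ and
$$\Psi/5\le\mathcal H_0(s,b)\le\mathcal H(s,b)\le5\Psi.$$
The upper bound is attained by Algorithm 1 with $q=\infty$ and one single-cell ramp.

**(c)** If $b\ge(1+\eta)b^*$ and $|S|=s$, then Algorithm 1 with $\mathcal F_0$ and $q=1/\ell$ satisfies $|\widehat S\triangle S|\le8s/\ell$ w.o.p., uniformly over such distributions in $\mathcal P(s,b)$. This version uses neither $s$ nor $b$.

At $b=b^*$, the non-private risk $\Psi$ is of order $m_*$ up to logarithms. So when $m<s$, the private risk stays near $s$ until the non-private risk has fallen to about $n\epsilon^2$. It then drops to the non-private value.

### 3.3 Optimal power for an arbitrary distribution of effects

For the two-groups prior, define
$$D(q)=\sup\Big\{\mathsf T(v)\min\{1,m\mathsf R(u,v)\}:\ 0\le u<v,\ \ d\,\bar\Phi(u)\le q\,\mathsf T(v)\Big\},\tag{4}$$
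with $\sup\emptyset=0$. We call an interval $[u,v]$ *admissible at level $q$* if it satisfies the constraints in (4).

Without the factor $\min\{1,m\mathsf R\}$, this would be the population count of the Benjamini–Hochberg (1995) threshold. That factor is the price of privacy.

**Theorem 4.** Consider the two-groups prior with $s=\pi d\ge\ell^2$ and $W\ge1$. Assume $W\le\sqrt n$ in model (M), and $sW^2\le n/\ell^5$ in model (R). Let $q\in[1/\ell,1/8]$.

**(a)** Suppose an $(\epsilon,\delta)$-DP selector has $\mathrm{FDR}\le q$ and $\mathbb P(|\widehat S|\ge k)\ge1/2$, both averaged over the prior. Then
$$k\le\ell^7\{D(129q)+1+n\delta s\}.$$

**(b)** Suppose $D(q/2000)\ge\ell^{22}$. There is a ramp $\psi$, with polynomially many cells, such that Algorithm 1 at level $q$ with any family containing $\psi$ satisfies
$$|\widehat S\cap S|\ge\ell^{-17}D(q/2000)\quad\text{w.o.p.}$$
If $W\le\ell$, the same holds for the fixed family $\mathcal F_0$.

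By Proposition 1, the FDR guarantee in (b) remains valid if the prior is misspecified.

### 3.4 Approximate recovery versus exact recovery

Three examples show what the formulas say. For $v>W$, the function $f_1$ decreases on $[W,v]$ and $\mathsf T(v)\le2sf_1(v)$. Hence $\mathsf T(v)\mathsf R(W,v)\le2(v-W)$. Also $\mathsf T(W+\ell)\le1$. Together these give
$$D(q)\le\min\{s,\ sm\mathsf R(0,W)+2\ell m+1\}.\tag{5}$$

**Dense signals.** Take model (M) with $\epsilon=1$, $n=\sqrt d$ and $s=d/\ell$. Without privacy, almost full recovery is possible once $b$ exceeds about $\sqrt{2\log\log d}$. With privacy, Theorem 3 requires $b\ge(2-o(1))\sqrt{\log d}$. The boundary changes in order, not only in its constant.

**Equal effects.** Let $s=d^{1-\vartheta}$ and $m=d^\kappa$, with $0<\kappa<1-\vartheta$. Let all effects equal $b=\sqrt{2r\ell}$, with $r>\vartheta$. The boundary (1) becomes
$$r=\big(\sqrt{1-\kappa}+\sqrt{1-\kappa-\vartheta}\big)^2.$$
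It joins the non-private boundary $r=\vartheta$ for almost full recovery to the boundary $r=(1+\sqrt{1-\vartheta})^2$ for exact recovery. The minimum of $d\,f$ on $[0,b]$ is $\Psi d^{o(1)}$, and this order is attained at $t_b$. The interval $[t_b,t_b+1]$ and the bound (5) give
$$D(q)=d^{o(1)}\,s\min\{1,m/\Psi\}.$$
Below the boundary, the best private procedure thus finds a fraction of about $m/\Psi$ of the signals.

**Failure of the beta-min condition.** Let an expected $k$ of the $s$ effects be uniform on $(0,W]$, and let the rest equal $W=a\sqrt n\ge\ell$. The interval $[W/4,W/2]$ and the bound (5) give
$$D(q)\asymp s\min\{1,n^2\epsilon^2a^2/k\}.$$
The privacy term in the required signal is therefore $\sqrt k/(n\epsilon)$, up to logarithms. It has no dependence on $s$ for bounded $k$, as in Gu and Cai (2026), and it is the peeling rate for $k=s$. What matters is the number of coefficients inside the gap.

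## 4 Discussion

Replacing exact recovery by FDR control helps a private procedure only to the extent that $n\epsilon^2$ is large. A procedure that tolerates errors must still decide the borderline coordinates, and those decisions depend on individual records. Theorems 3 and 4 measure this cost and show that an efficient procedure pays no more.

The results have limits. The lower bound covers every regular design, including correlated ones, but the matching algorithm is proved only for (M) and (R). We do not address the question of Gu and Cai (2026) about efficient exact recovery under dependent designs for very small $\delta$. In (R), the sharp constant is relative to the variance of the response, and Theorem 4 assumes that the total signal is small. Adaptation to $G$ is proved only for $W\le\ell$. Finally, the large powers of $\ell$ make the guarantees asymptotic; a practical version would need sharper calibration.

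## Appendix: Proofs

### A.1 Preliminaries

**Chernoff bounds.** For a sum $B$ of independent $[0,1]$-valued variables,
$$\mathbb P(B\ge x)\le(e\,\mathbb EB/x)^x\ \ (x\ge\mathbb EB),\qquad\mathbb P\{B\le(1-y)\mathbb EB\}\le e^{-y^2\mathbb EB/2}.$$
In particular, $B\le\max\{6\,\mathbb EB,\ell^2\}$ w.o.p.

**Gaussian comparison.** Let $|v-1|\le3\gamma$ and $|h|\le10\tau$. For $|x|\le\ell^{2/3}$, the ratio $\varphi_v(x+h)/\varphi(x)$ tends to one uniformly, so it lies in $[1/2,2]$. Outside this range, both densities and their integrals are negligible. Hence, for every probability measure $\Pi$,
$$\tfrac12(\Pi*\varphi)(z)-\mathsf{neg}\le(\Pi*\varphi_v)(z+h)\le2(\Pi*\varphi)(z)+\mathsf{neg}.\tag{6}$$
The same inequalities hold for upper tail probabilities.

**Regularity in (R).** The column norms satisfy Definition 3 w.o.p. by the chi-square tail bound. A fixed $n\times k$ standard Gaussian matrix has norm at most $\sqrt n+\sqrt k+x$ with probability at least $1-e^{-x^2/2}$ (Davidson and Szarek, 2001). Take $x=\sqrt n/2$ and a union bound over the at most $d^k$ column sets. This gives $\Lambda=4$ when $n\ge k\ell^2$.

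**Lemma 1.** In either model let $\mu=\sqrt n\,\theta$. There are a vector $g\sim N(0,I_d)$ and a number $\nu\le1+\gamma$ such that, w.o.p.,
$$\big|z_j-|\mu_j+\nu g_j|\big|\le3\ell n^{-1/2}(|\mu_j|+\ell)\quad\text{for all }j.$$
Here $\nu=1$ and the left side vanishes in (M), while $\nu^2=\operatorname{Var}(Y_1)$ in (R).

*Proof.* W.o.p. no summand is clipped, which settles (M).

In (R), given $Y_i$, the vector $X_i^\top$ is Gaussian with mean $Y_i\theta/\nu^2$ and covariance $I-\theta\theta^\top/\nu^2$. The square root of this covariance is $I-c\,\theta\theta^\top/\nu^2$ for some $c\in[0,1]$. Put $\chi=\sum_iY_i^2/(n\nu^2)$. Then
$$n^{-1/2}\sum_iX_i^\top Y_i=\chi\mu+\sqrt\chi\,\nu g-\sqrt\chi\,c\,\theta\,\langle\theta,g\rangle/\nu,$$
with $g$ standard Gaussian. W.o.p. we have $|\chi-1|\le\ell/\sqrt n$, $\|g\|_\infty\le\ell$ and $|\langle\theta,g\rangle|\le\ell\nu$. These give the bound. ∎

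The law of $g$ does not depend on $\theta$, so under a prior $g$ is independent of $\mu$.

### A.2 Proof of Theorem 1

Fix neighboring datasets with scores $z$ and $z'$. Consider the transcript consisting of the output of Step 1, the set $J$, and the vector $(\psi(z_j)+G_j/\ell)_{j\in J}$. It suffices to show that, under the first dataset, the log-likelihood ratio of the transcript exceeds $\epsilon$ with probability at most $\delta$.

Step 1 contributes at most
$$2\ell^4\cdot\ell^3\Delta\cdot\ell^4=4\ell^{13}\epsilon/\sqrt m\le\epsilon/2.$$
Given Step 1, the chosen ramp and the law of $J$ are the same for both datasets, so they contribute nothing.

Except with probability $2\ell^4e^{-\ell^3}\le\delta/3$, all Laplace variables are at most $1/\ell$ in absolute value. On that event, $\sum_{j\in J}e_\psi(z_j)$ has conditional mean at most $\rho_\psi H_\psi\le2m_0$. It therefore exceeds $12m_0$ with probability at most $2^{-12m_0}\le\delta/3$.

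Every cell meeting the segment between $z_j$ and $z_j'$ is within $\Delta$ of $z_j$. Its weight satisfies $w_k^2\le e^{\ell^3\Delta}e_\psi(z_j)\le2e_\psi(z_j)$. Hence, outside the two exceptional events,
$$\sum_{j\in J}\{\psi(z_j)-\psi(z_j')\}^2\le2(\Delta/\tau)^2\cdot12m_0=96\,\epsilon^2\ell^{-6}.$$
The log-likelihood ratio of the Gaussian vector is then $N(\omega^2/2,\omega^2)$ with $\omega\le10\epsilon/\ell^2$. It exceeds $\epsilon/2$ with probability at most $\bar\Phi(\ell^2/40)\le\delta/3$. ∎

### A.3 Proof of Proposition 1

By Lemma 1, w.o.p. every null coordinate has $z_j\le\nu|g_j|+\tau$. By (6), the expected number of $j$ with $\nu|g_j|+\tau>t_\psi^-$ is at most $4d\,\bar\Phi(t_\psi^-)+1$. So w.o.p., for all $\psi\in\mathcal F$, the set
$$\mathcal V=\{j\notin S:z_j>t_\psi^-\}$$
has at most $V_\psi$ elements. Also, w.o.p. all Laplace variables are at most $1/\ell$ in absolute value.

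Condition on the data and Step 1, assume these events, and let $\psi$ be the chosen ramp. Put $\mathcal U=\{j:z_j\ge t_\psi^+\}$. Since $N_\psi\le|\mathcal U|+de^{-\ell^2}$, feasibility gives
$$|\mathcal U|\ge(1-1/\ell)\widehat N_\psi-1\ge\widehat N_\psi/2,\qquad|\mathcal V|\le q\widehat N_\psi/4.$$

W.o.p. all $|G_j|<\ell/2$. Then $J\cap\mathcal U\subseteq\widehat S$ and $\widehat S\setminus S\subseteq J\cap\mathcal V$. The false discovery proportion is therefore at most
$$\frac{|J\cap\mathcal V|}{|J\cap(\mathcal U\cup\mathcal V)|\vee1}.$$
Since $J$ is exchangeable, this ratio has mean at most $|\mathcal V|/|\mathcal U\cup\mathcal V|\le q/2$. Thus $\mathrm{FDR}\le q/2+\mathsf{neg}\le q$.

Finally, $|J\cap\mathcal U|$ is binomial with mean at least $(1-1/\ell)\widehat D-1$, and $|J\cap\mathcal V|$ is binomial with mean at most $q\widehat D/4$. When $\widehat D\ge\ell^5$, the Chernoff bounds give both remaining claims. ∎

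### A.4 Proof of Theorem 2

**Lemma 2.** Under the conditions of Theorem 2, fix vectors $y$ and $c$, and run the selector on the responses $y+\sqrt\gamma\,\xi''$. Then
$$\mathbb E\langle\xi'',\mathbf Xc_{\widehat S}\rangle\le\epsilon n\sqrt\Lambda\,\big(\mathbb E\|c_{\widehat S}\|^2\big)^{1/2}+3\delta n\|c\|_1.$$

*Proof.* Let $\widehat S^{(i)}$ be the output when $\xi_i''$ is replaced by an independent copy. Put
$$T_i=\langle\xi_i'',X_ic_{\widehat S}\rangle,\qquad T_i'=\langle\xi_i'',X_ic_{\widehat S^{(i)}}\rangle.$$
Both are bounded in absolute value by $B_i=\sum_j|c_j|\,|\langle\xi_i'',X_ie_j\rangle|$, where $e_j$ is the $j$th basis vector. Condition on all the noise and apply privacy to the positive and negative parts. This gives
$$\mathbb ET_i\le e^\epsilon\,\mathbb E(T_i')_+-e^{-\epsilon}\,\mathbb E(T_i')_-+2\delta\,\mathbb EB_i.$$

The set $\widehat S^{(i)}$ is independent of $\xi_i''$ and has the law of $\widehat S$. Hence
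$$\mathbb E(T_i')_+=\mathbb E(T_i')_-\le0.4\,\mathbb E\|X_ic_{\widehat S}\|.$$
Since $e^\epsilon-e^{-\epsilon}\le2.4\epsilon$,
$$\mathbb ET_i\le\epsilon\,\mathbb E\|X_ic_{\widehat S}\|+2\delta\sum_j|c_j|\,\|X_ie_j\|.$$
Sum over $i$, use $\sum_i\|X_iv\|\le\sqrt n\,\|\mathbf Xv\|$, and apply regularity. ∎

**The profile is smooth.** Put $y=\mathbf X\theta+\sqrt{1-\gamma}\,\xi'$ and $P_j(y)=\mathbb P(j\in\widehat S\mid y)$. The function $P_j$ is a Gaussian convolution of a bounded function. Its derivative in the direction $x_j/\sqrt n$ is bounded and equals
$$\dot P_j(y)=(n\gamma)^{-1/2}\,\mathbb E\big[\mathbb 1\{j\in\widehat S\}\langle x_j,\xi''\rangle\mid y\big].$$

Write $y=\zeta_jx_j/\sqrt n+y^{(j)}$. The vector $y^{(j)}$ depends only on $(\mu_i)_{i\ne j}$ and on the component of $\xi'$ orthogonal to $x_j$. It is therefore independent of $(\mu_j,\zeta_j)$. It follows that
$$p_j(z)=\mathbb P(j\in\widehat S\mid\zeta_j=z,\mu_j),\qquad p_j'(z)=\mathbb E[\dot P_j(y)\mid\zeta_j=z].\tag{7}$$
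Given $\mu_j$, we have $\zeta_j\sim N(\mu_j,v_j)$ with $v_j=(1-\gamma)n/\|x_j\|^2\in[1-2\gamma,1]$. Let $\tilde f_j$ be the marginal density of $\zeta_j$.

**Proof of (2).** Suppose first that $d\,f<1$ somewhere in $[u,t]$. By (6), $d\,f\le3$ on a subinterval of length $\tau$. Then $\mathsf R(u,t)\ge\tau/4$ and the right side of (2) exceeds one.

We may thus assume $d\,f\ge1$ on $[u,t]$. By (6), $\tilde f_j\ge f/3$ there, and so
$$\frac1{d\,\tilde f_j}\le\frac6{1+d\,f}.$$
Let $p$ attain its maximum $p^*$ over $[u,t]$ at $t^*$. Define the weights
$$c_j=\mathbb 1\{u\le\zeta_j\le t^*\}/\tilde f_j(\zeta_j).$$
By (7),
$$\sum_j\mathbb E[c_j\dot P_j(y)]=d\{p^*-p(u)\},\qquad\mathbb E\|c\|_1\le d(t-u),$$
$$\mathbb E\|c_{\widehat S}\|^2=\sum_j\int_u^{t^*}\frac{p_j}{\tilde f_j}\le6d^2p^*\,\mathsf R(u,t).$$

The pair $(\mu,\xi')$ determines both $y$ and $c$, and is independent of $\xi''$. Apply Lemma 2 conditionally on this pair, then average using Jensen's inequality. After division by $d\sqrt{n\gamma}$, we obtain
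$$p^*-p(u)\le\sqrt{6\Lambda\ell^2m\,\mathsf R(u,t)\,p^*}+3\delta\ell\sqrt n\,(t-u).$$
The inequality $\sqrt{xy}\le(x+y)/2$ now gives (2).

**Proof of (3).** Use (7), the bound $\varphi_{v_j}\le2\varphi$ everywhere, and the bound $\varphi_{v_j}\ge\varphi/2$ on $[-\ell^{2/3},\ell^{2/3}]$. They give
$$\mathrm{TP}\le2\pi d\int pf_1,\qquad\mathrm{FP}\ge\frac d4\int_{|z|\le\ell^{2/3}}p\,\varphi.$$
We split the first integral into three ranges.

- The range $z<-\ell^{2/3}$ contributes a negligible amount.
- On $[-\ell^{2/3},t]$ we have $\pi f_1\le L(t)\varphi$, so this range contributes at most $8L(t)\,\mathrm{FP}$.
- For $z>t$, choose $u\in[0,1]$ with $p(u)\le12\,\mathrm{FP}/d$. This is possible because $\int_0^1\varphi>1/3$. By (2),
$$p(z)\le24\,\mathrm{FP}/d+6\Lambda\ell^2\min\{1,m\mathsf R(0,z)\}+6\delta\ell\sqrt n\,z.$$
Integrate against $2\pi d\,f_1$ and use $\int_0^\infty zf_1(z)\,\mathrm dz\le W+1$.

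Adding the three contributions proves (3). ∎

In model (R) we apply (3) to each regular design and average. The inequality is linear in TP and FP, and irregular designs contribute a negligible amount.

### A.5 Proof of Theorem 3

Put $\alpha=\sqrt{2\log(d/m_*)}$ and $\beta=\sqrt{2\log(s/m_*)}$. Then $b^*=\alpha+\beta$ and $\alpha^2/\log\ell\to\infty$.

The lower bounds use the two-groups prior with $\pi d=(1-1/\ell)s$ and all nonzero effects equal. W.o.p. $s/2\le|S|\le s$. On this event the distribution lies in the model, since in (R) we have $\|\theta\|_2^2=O(s\ell/n)\le\gamma$.

**Part (a).** Let the effects equal $b_1=(1-\eta)b^*$, and put $h=\eta\alpha/8$. Then $\ell^2\bar\Phi(h)\to0$. Fix $K\ge2$. Given a private $\widehat S$, let $\widehat S_K=\widehat S$ if $|\widehat S|\le Ks$, and $\widehat S_K=\emptyset$ otherwise. This selector is private and has $\mathrm{FP}\le Ks$. We claim that
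$$\mathbb E|\widehat S_K\cap S|=o(s).\tag{8}$$
The last two terms in (3) are $o(s)$ because $\delta\le1/n$. Also $48\pi\,\mathrm{FP}=o(s)$.

*Case $m>s$.* Here $\beta=0$ and $\alpha^2=2\log(d/s)$. Apply (3) with $t=b_1+h=(1-7\eta/8)\alpha$. We have $L(t)\le\pi e^{t^2/2}\to0$, and the integral term is at most $C\ell^2s\,\bar\Phi(h)$. This proves (8).

*Case $m\le s$.* We bound $d\,f$ from below on $[0,b_1+h]$. For $z\le(1-\eta/2)\alpha$,
$$d\,f(z)\ge d\,\varphi(z)/2\ge me^{\eta\alpha^2/4}/C.$$
If the remaining range $(1-\eta/2)\alpha<z\le b_1+h$ is nonempty, then $(1-\eta)\beta>3\eta\alpha/8$. On that range $|z-b_1|\le(1-\eta)\beta$, so
$$d\,f(z)\ge\tfrac s2\,\varphi\big((1-\eta)\beta\big)\ge me^{\eta\beta^2/2}/C\ge me^{\eta^3\alpha^2/16}/C.$$
Hence
$$\ell^2m\,\mathsf R(0,b_1+h)\le C\ell^3e^{-\eta^3\alpha^2/16}\to0.$$
Apply (3) with $t=2$. We have $L(2)\le\pi e^2\to0$. The integral term is at most
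$$C\ell^2s\{m\mathsf R(0,b_1+h)+\bar\Phi(h)\}=o(s).$$
This proves (8).

When $|S|\le s$, we have $|\widehat S\triangle S|\ge|S|-|\widehat S_2\cap S|$. Averaging over the prior and using (8) gives $\mathcal H\ge(1-o(1))s$.

When $s/2\le|S|\le s$, the false discovery and false negative proportions sum to at least $1-1/K-2|\widehat S_K\cap S|/s$. Average, use (8), and let $K\to\infty$.

**Part (b), size of $\Psi$.** Write $t=t_b$. It satisfies $de^{-t^2/2}=se^{-(b-t)^2/2}$ and $t<b$, and it increases with $b$. Since $\log(d/s)=(\alpha^2-\beta^2)/2$,
$$t\ge\frac{(1+\eta)(\alpha+\beta)}2+\frac{\alpha-\beta}{2(1+\eta)}\ge(1+\eta^2/4)\,\alpha.$$
Therefore
$$\Psi\le de^{-t^2/2}\le m_*e^{-\eta^2\alpha^2/4}\le m_*\ell^{-20}.$$
Also $\Psi\ge d^{-O(1)}$, because $t=O(\sqrt\ell)$. Negligible terms are thus $o(\Psi)$.

**Part (b), lower bound.** Let the effects equal $b$. The first identity in (7) holds for every selector, private or not. Given a design with regular column norms, the Bayes Hamming risk is therefore at least
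$$\sum_j\int\min\{(1-\pi)\varphi_{v_j}(z),\,\pi\varphi_{v_j}(z-b)\}\,\mathrm dz\ \ge\ \frac14\int\min\{d\,\varphi(z),\,s\,\varphi(z-b)\}\,\mathrm dz-\mathsf{neg}.$$
The last integral equals $\Psi$. Irregular designs and the event $|S|>s$ have negligible probability. Hence $\mathcal H_0\ge\Psi/5$.

**Part (b), upper bound.** Let $\psi$ be the ramp on a cell containing $t$. Define
$$\mathcal B=\{j\notin S:\nu|g_j|\ge t-3\tau\}\ \cup\ \{j\in S:\nu|g_j|\ge b-t-3\tau\}.$$
By (6), $\mathbb E|\mathcal B|\le4\Psi+\mathsf{neg}$. Hence $|\mathcal B|\le m_*\ell^{-13}$ w.o.p.

By Lemma 1, w.o.p. all nulls have $z_j\le\nu|g_j|+\tau$, and all signals have $z_j\ge b-\nu|g_j|-\tau$. Outside $\mathcal B$, nulls therefore satisfy $z_j<t_\psi^--\tau$ and signals satisfy $z_j>t_\psi^++\tau$. It follows that
$$H_\psi\le2+|\mathcal B|\le m_0/2.$$
So w.o.p. $\rho_\psi=1$ and $\widehat S\triangle S\subseteq\mathcal B$. The risk is at most $4\Psi+\mathsf{neg}\le5\Psi$.

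**Part (c).** The ramp just used belongs to $\mathcal F_0$. W.o.p. it has $\rho_\psi=1$ and
$$\widehat N_\psi\ge e^{-1/\ell}(s-|\mathcal B|)\ge(1-2/\ell)s.$$
By (6), $V_\psi\le48\Psi+1+\ell^2$, so the ramp is feasible at level $1/\ell$. Hence $\widehat D\ge(1-2/\ell)s$.

By Proposition 1,
$$|\widehat S\cap S|\ge(1-4/\ell)\widehat D\ge(1-6/\ell)s.$$
The first inequality also forces $\widehat D\le2s$, so $|\widehat S\setminus S|\le2s/\ell$. Adding the two kinds of error proves the claim. ∎

### A.6 Proof of Theorem 4

**Part (a).** We may take $k$ to be a positive integer. Replace $\widehat S$ by a uniformly random $k$-subset of itself if $|\widehat S|\ge k$, and by $\emptyset$ otherwise. The new selector is private and has
$$\mathrm{FP}\le qk,\qquad\mathrm{TP}\ge(1/2-q)k\ge3k/8.$$
In particular $k\le3s$, so the design is $(k,4)$-regular w.o.p.

We have $L(2)\le\pi e^2\le1/(64q)$. Let $t_0$ be the largest point of $[2,\ell^{2/3}]$ with $L(t_0)\le1/(64q)$. Then $\{8L(t_0)+48\pi\}\,\mathrm{FP}\le k/5$, and (3) yields
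$$k\le C\ell^2I+C\ell n\delta s+C,\qquad I=s\int_{t_0}^\infty\min\{1,m\mathsf R(0,z)\}f_1(z)\,\mathrm dz.\tag{9}$$

If $\mathsf T(t_0)\le2$, then $I\le2$ and we are done. Otherwise put $t_{-1}=t_0-\tau$. Define $t_1<\dots<t_r$ by $\mathsf T(t_i)=2^{-i}\mathsf T(t_0)$, stopping at the first $r$ with $\mathsf T(t_r)\le2$. Then $r\le2\ell$, and $\mathsf T(t_i)>1$ for all $i\le r$.

*Each interval $[t_{i-1},t_i]$, $0\le i\le r$, is admissible at level $129q$.* If $t_0=\ell^{2/3}$, this holds because $d\,\bar\Phi(t_{-1})$ is negligible. Otherwise $L\ge1/(64q)$ on $[t_0,\infty)$, so
$$d\,\bar\Phi(t)\le64q\,\mathsf T(t)\qquad\text{for }t\ge t_0.$$
For $i\ge1$, use $\mathsf T(t_{i-1})=2\mathsf T(t_i)$. For $i=0$, use (6).

*The resistance below $t_0$ is carried by the last cell.* On $[0,t_0]$,
$$1+d\,f\ge1+d\,\varphi(t_0)/2.$$
On $[t_{-1},t_0]$,
$$1+d\,f\le1+2d\,\varphi(t_0)\{1+L(t_0)\}\le C\ell\,\{1+d\,\varphi(t_0)/2\}.$$
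Therefore $\mathsf R(0,t_0)\le C\ell^3\,\mathsf R(t_{-1},t_0)$.

Write $a_i=\min\{1,m\mathsf R(t_{i-1},t_i)\}$. For $i\ge1$ and $z\in[t_{i-1},t_i]$,
$$\min\{1,m\mathsf R(0,z)\}\le C\ell^3\sum_{j=0}^ia_j.$$
The mass of $sf_1$ on this interval is $\mathsf T(t_i)$. Summing the geometric series gives
$$I\le2+C\ell^3\sum_{j=0}^ra_j\sum_{i=j}^r\mathsf T(t_i)\le2+C\ell^3\sum_{j=0}^ra_j\,\mathsf T(t_j)\le2+C\ell^4D(129q).$$
Substituting into (9) proves (a).

**Part (b).** Write $D=D(q/2000)$. Choose an interval $[u,v]$ that is admissible at level $q/2000$ and whose value in (4) is at least $D/2$. Then $\mathsf T(v)\ge D/2\ge1$, so $v\le W+\ell$.

Put $\tilde z_j=\mu_j+g_j$. These variables are independent with density $f$. In (R), w.o.p. $\|\theta\|_2^2\le7sW^2/n\le7\ell^{-5}$, so the distribution lies in the model and $|\nu-1|\le7\ell^{-5}$. In both models, Lemma 1 then gives
$$\max_j\big|z_j-|\tilde z_j|\big|\le\tau\quad\text{w.o.p.}$$

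*The ramp.* Let $\mathcal K$ index the cells meeting $(u,v)$. Let $I_k^+$ be $I_k$ enlarged by $2\tau$ on each side, and put
$$n_k=1+d\max_{I_k^+}f,\qquad\Gamma=\sum_{k\in\mathcal K}1/n_k.$$
By (6), $n_k\le3(1+d\,f)$ on $I_k$. Hence $\Gamma\ge\mathsf R(u,v)/(3\tau)$. Let $\psi$ have weights $w_k=1/(n_k\Gamma)$ for $k\in\mathcal K$.

*Its ambiguity score.* For $z\ge0$ we have $f(-z)\le f(z)$. So the number of $j$ with $|\tilde z_j|\in I_k^+$ has mean at most $10\tau n_k\le n_k$. W.o.p. it is at most $7\ell^2n_k$, simultaneously for all $k\in\mathcal K$. Every other $z_j$ is at distance at least $\tau$ from $I_k$. Thus
$$H_\psi\le2+7\ell^2\sum_kw_k^2n_k=2+7\ell^2/\Gamma.$$

If $W\le\ell$, then $|\mathcal K|\le3\ell^2$. In that case use instead the single cell of $\mathcal K$ with the smallest $n_k$. Its ramp lies in $\mathcal F_0$ and has $n_k\le3\ell^2/\Gamma$.

For either ramp, w.o.p. $H_\psi\le2+63\ell^3/\mathsf R(u,v)$. Consequently
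$$\rho_\psi\ge\ell^{-16}\min\{1,m\mathsf R(u,v)\}.$$

*Its feasibility and yield.* For either ramp, $t_\psi^-\ge u-\tau$ and $t_\psi^+\le v+\tau$. Hence
$$N_\psi\ge\#\{j:\tilde z_j\ge v+3\tau\}.$$
By (6), this count has mean at least $\mathsf T(v)/2-1$. So $\widehat N_\psi\ge\mathsf T(v)/5$ w.o.p. By (6) and admissibility,
$$4V_\psi\le192\,d\,\bar\Phi(u)+4(\ell^2+1)\le q\,\mathsf T(v)/5.$$
The ramp is therefore feasible, and
$$\widehat D\ge\rho_\psi\widehat N_\psi\ge\ell^{-16}D/10\ge\ell^5.$$
Proposition 1 now gives $|\widehat S\cap S|\ge\widehat D/2\ge\ell^{-17}D$ w.o.p. ∎
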